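\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Refractory memory causes anomalous drift of spiral waves in weakly excitable media}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A spiral wave in a gradient of excitability usually drifts towards longer rotation period. The opposite, anomalous drift has been seen in simulations but not explained. We derive the drift velocity in the large-core limit, including its nonlinear dependence on the gradient. The refractory trace of the previous turn drives the spiral towards shorter period, while the slow relaxation of the wave front drives it the other way. For scaled core radius $R$, period $T$ and recovery time $\tau$, a weak gradient gives anomalous drift when $\frac53\ln R<T/\tau<2\ln R$, to logarithmic accuracy. This window always adjoins the onset of meander. The drift reverses at a gradient of order $R^{-2/3}e^{-T/\tau}$, whereas drift in a gradient of cellular coupling does not reverse.
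\end{abstract}

\maketitle

Rotating spiral waves organize the activity of many chemical and biological excitable media. In the heart they underlie re-entrant arrhythmias~\cite{Davidenko}, and a spiral whose core drifts can produce polymorphic tachycardia~\cite{Gray}. A common cause of drift is a gradient in the properties of the tissue. The velocity component along the gradient is of special interest, because it decides whether the rhythm imposed by the spiral slows down or speeds up.

Simulations established the rule that this component points towards longer period~\cite{tenTusscher}, although kinematic models with phenomenological tip conditions allow other outcomes~\cite{Mikhailov,Elkin}. Sridhar, Sinha and Panfilov~\cite{SSP} found exceptions in the Barkley model and called them anomalous drift. In a gradient of ionic current, the spiral moved towards shorter period, but only at intermediate excitability and only if the gradient was weak. They left the mechanism open. In a gradient of cellular coupling, it moved towards stronger coupling at low excitability, for every gradient tried. This second case has since been reduced, at first order in the gradient, to drift in an electric field~\cite{Dierckx,BBS}. For the first case, response functions give the velocity to first order~\cite{RF}, but they must be computed numerically for each parameter set and cannot describe a reversal with increasing gradient. The closest analytical work is the large-core theory of Hakim and Karma~\cite{HK97,HK99}. They derived an equation of motion for the tip and showed that its interaction with the trace of the previous turn causes meander. They treated drift without this interaction, and at their leading order the drift in an excitability gradient is purely transverse.

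In this paper we show that the same interaction is responsible for anomalous drift. We obtain a nonlinear law for the longitudinal velocity, and from it the threshold for anomalous drift, the gradient at which it reverses, and a criterion for its stability. To our knowledge these results are new. The reduction to a tip equation uses matched asymptotic expansions along the lines of Ref.~\cite{HK99}, and is not a convergence theorem for the partial differential equations. The tip equation is then analysed exactly.

The medium of Ref.~\cite{SSP} is the Barkley model~\cite{Barkley},
\begin{align}
\partial_tV&=\nabla\!\cdot\!(D\nabla V)+\frac{\alpha}{\epsilon}V(1-V)\Big(V-\frac{g+b}{a}\Big),\nonumber\\
\partial_tg&=V-g,\label{model}
\end{align}
with a linear gradient either in the ionic current $\alpha$ or in the coupling $D=D_0+\gamma(x)$. Put $\Delta=a/2-b$ and $w=g/\Delta$. At frozen $g$, a plane front has speed $c_0(1-w)$, where $c_0=(2D\alpha/\epsilon)^{1/2}\Delta/a$. We measure lengths in units of $D/c_0$ and times in units of $D/c_0^2$. The interface then has width $\xi=2\Delta/a$. For small $\xi$, its normal velocity $c_n$ and curvature $\kappa$ obey the standard free-boundary problem
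\begin{gather}
c_n=1-w-\kappa,\qquad \partial_tw=B\Theta-w/\tau,\label{fbp}\\
B=\frac{\epsilon a^2}{2\alpha\Delta^3},\qquad \tau=\frac1{B\Delta}\gg1,\nonumber
\end{gather}
where $\Theta$ is 1 in the excited region and 0 outside it. Raising $\alpha$, or raising $a$ at fixed $b$, lowers $B$ and makes the medium more excitable. Other two-variable models in which only the fast variable diffuses have the same weakly excitable limit~\cite{HK99}.

We use the following known properties of Eq.~(\ref{fbp})~\cite{Karma,HK99}. At $B=B_c\simeq0.535$ a broken wave, the critical finger, translates at unit speed without changing shape. Near $B_c$ the tip region follows this shape adiabatically, and in a uniform medium it moves with speed
\begin{equation}
c=1+(B-B_c)/K,\qquad K\simeq0.63.\label{K}
\end{equation}
For $B$ just below $B_c$ the tip describes a circle of radius $R\gg1$, with period $T\simeq2\pi R$.

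To state the result, let $-z_1\simeq-2.338$ be the first zero of the Airy function ${\rm Ai}$, and define
\begin{equation}
\eta=\frac{3R^{-1/3}}{2^{4/3}z_1}\simeq0.509R^{-1/3},\quad \mu=\eta R^2e^{-T/\tau}.\label{eta}
\end{equation}
The parameter $\mu$ measures the memory of the previous turn. We measure the gradient by $d_0$, the displacement per period that it would cause without memory. For a gradient in $\alpha$, $d_0=\pi R|\nabla R|$. We consider $R\to\infty$ with $\mu\lesssim1$ and $d_0\lesssim R^{1/3}$. The actual displacement per period, $d$, and an angle $\chi\in[0,\pi/2)$ are then fixed by
\begin{equation}
d^2+M(d)^2=d_0^2,\qquad \tan\chi=M(d)/d.\label{law}
\end{equation}
The function $M$, given in Eq.~(\ref{M}) below, increases from 0 to $M_\infty=12\mu B_c/K$. The longitudinal velocity, counted positive for anomalous drift, is
\begin{subequations}
\begin{align}
V_L&=(d/T)\sin(\chi-\eta)&&(\alpha\text{ gradient}),\label{VLa}\\
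V_L&=(d/T)\cos(\chi-\chi_0)&&(\gamma\text{ gradient}),\label{VLg}
\end{align}
\end{subequations}
where $\chi_0\in(0,\pi/2)$ is a constant. Thus \emph{the drift in an excitability gradient is anomalous when $\chi>\eta$ and normal when $\chi<\eta$}.

To derive this, we first find how the tip speed responds to a small residual $w_0(X)$ ahead of the wave. Here $X\ge0$ is the distance from the path of the tip, measured away from the core. Let $\theta_f$ and $\theta_b$ be the angles by which the outward normals of the front and the back are tilted towards the core, from the forward and backward directions respectively. With $p_{f,b}=\sin\theta_{f,b}$, the curvatures are $-p_{f,b}'$. If $W(X)$ is the width of the excited region, then $w=w_0+BW/c$ on the back, up to $O(1/\tau)$. Equation~(\ref{fbp}) becomes
\begin{align}
p_f'&=c\cos\theta_f-1+w_0,\nonumber\\
p_b'&=-c\cos\theta_b-1+w_0+BW/c,\label{inner}\\
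W'&=\tan\theta_f+\tan\theta_b,\nonumber
\end{align}
with $p_f=p_b=1$ and $W=0$ at $X=0$. The critical finger is the solution with $c=1$, $w_0=0$ and $B=B_c$. For it, $0<\theta_f<\pi/2$ when $X>0$, and $\theta_f\simeq2/X$, $W\to2/B_c$ at large $X$.

Its width is strictly increasing. Indeed, $S=p_f+p_b$ and $Z=W-2/B_c$ satisfy
\[
S'=B_cZ+\frac{p_b-p_f}{\cos\theta_f+\cos\theta_b}S,\quad
Z'=\frac{\tan\theta_f+\tan\theta_b}{\sin\theta_f+\sin\theta_b}S.
\]
This is a linear system with positive off-diagonal coefficients. If $SZ\ge0$ at some $X>0$, then $S$ and $Z$ keep a common sign and $|Z|$ grows from there on, contradicting $Z\to0$. Since $S(0)=2$, it follows that $S>0$ and $W'>0$ everywhere.

Linearizing Eq.~(\ref{inner}) about the finger gives
\begin{align*}
\delta p_f'&=-\tan\theta_f\,\delta p_f+\cos\theta_f\,\delta c+w_0,\\
\delta p_b'&=\tan\theta_b\,\delta p_b+B_c\,\delta W+W\delta B+w_0\\
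&\quad-(\cos\theta_b+B_cW)\,\delta c,\\
\delta W'&=\sec^3\theta_f\,\delta p_f+\sec^3\theta_b\,\delta p_b .
\end{align*}
The adjoint system is
\begin{align*}
\nu_f'&=\nu_f\tan\theta_f-\nu_W\sec^3\theta_f,\\
\nu_b'&=-\nu_b\tan\theta_b-\nu_W\sec^3\theta_b,\qquad \nu_W'=-B_c\nu_b.
\end{align*}
It has one exponentially decaying solution, with $\nu_W\simeq\sqrt{B_c}\,\nu_b>0$ at large $X$. All off-diagonal coefficients are negative, so integrating inwards from infinity keeps the three components positive. Near the tip $\cos\theta_{f,b}\simeq\sqrt{2X}$, so $\nu_W$ is bounded and $\nu_{f,b}=O(X^{-1/2})$, while $\delta p_{f,b}=O(X)$ and $\delta W=O(X^{1/2})$. We require that the perturbation not grow exponentially with $X$. Then $\nu_f\delta p_f+\nu_b\delta p_b+\nu_W\delta W$ vanishes at both ends, and integrating its derivative yields
\[
N\delta c=\delta B\!\int\!\nu_bW\,dX+\!\int(\nu_f+\nu_b)w_0\,dX,
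\]
where $N=\int[\nu_b(\cos\theta_b+B_cW)-\nu_f\cos\theta_f]\,dX$. Comparison with Eq.~(\ref{K}) shows that $N=K\int\nu_bW\,dX>0$. Hence
\begin{equation}
\delta c=\frac{\delta B}{K}+\int\rho_1w_0\,dX,\qquad \rho_1=\frac{\nu_f+\nu_b}{N}>0.\label{speed}
\end{equation}
A uniform $w_0$ amounts to replacing $\Delta$ by $\Delta(1-w_0)$. This changes $c_0$ by the fraction $-w_0$ and $B$ by $3B_cw_0$, so that $\int\rho_1dX=3B_c/K-1$.

The tip speed determines the curvature $k(s)$ of the path, $s$ being arc length, through the front in the layer $X\sim R^{1/3}$. The line element is $dX^2+(1+kX)^2ds^2$. Write the arrival time of the front as $t=s-y(X,s)$, with $y\sim1$ varying over $s\sim R^{2/3}$. To order $R^{-2/3}$,
\[
c_n=|\nabla t|^{-1}=1+y_s+kX-\tfrac12y_X^2,\qquad \kappa=-y_{XX}.
\]
For $\psi=e^{y/2}$, Eq.~(\ref{fbp}) therefore becomes linear:
\begin{equation}
\psi_s=\psi_{XX}-\tfrac12(kX+w_0)\psi.\label{heat}
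\end{equation}
The front lags far from the core, so $\psi\to0$ as $X\to\infty$. At small $X$ it must match the finger, whose front lies ahead of the tip by $2\ln X+{\rm const}$. This gives
\begin{equation}
\psi(0,s)=0,\qquad c-1=2\,\partial_s\ln\psi_X(0,s).\label{bc}
\end{equation}
For $k=1/R$ and $w_0=0$ the solution is $\psi=A(u)e^{-z_1\lambda^2s}$, where $A(u)={\rm Ai}(u-z_1)$, $u=\lambda X$ and $\lambda=(2R)^{-1/3}$. This is the known relation $c=1-2^{1/3}z_1R^{-2/3}$~\cite{HK99}.

We also need the first correction for a varying curvature. (Departures from adiabaticity and finite-core corrections are discussed in Appendix~B and Sec.~IX of Ref.~\cite{HK99}.) Put $k=(1+k_1e^{\sigma\lambda^2s})/R$, and replace $A$ by $A+k_1e^{\sigma\lambda^2s}\psi_1$. To first order in $k_1$,
\[
\psi_1''-(u-z_1+\sigma)\psi_1=uA .
\]
Using $A''=(u-z_1)A$, one checks that the decaying solution with $\psi_1(0)=0$ is
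\[
\psi_1=-\frac{uA}{\sigma}-\frac{2A'}{\sigma^2}-\frac{2A}{\sigma^3}
+\frac{2A'(0)}{\sigma^2}\frac{A(u+\sigma)}{A(\sigma)} .
\]
Since $A(\sigma)/A'(0)=\sigma-z_1\sigma^3/6+\sigma^4/12+O(\sigma^5)$, Eq.~(\ref{bc}) gives the amplitude of the speed variation as
\begin{align*}
\delta c&=\frac{4\lambda^2k_1}{\sigma}\Big[\frac{A'(\sigma)}{A(\sigma)}-\frac1\sigma\Big]\\
&=-\frac43z_1\lambda^2k_1\Big[1-\frac{3\sigma}{4z_1}+O(\sigma^2)\Big].
\end{align*}
At the rotation frequency, $\sigma=i/(\lambda^2R)$ and $3\sigma/(4z_1)=i\eta$. In terms of the change $\delta R=-k_1R$ of the radius of curvature,
\begin{equation}
\delta R=\eta R^2e^{i\eta}\,\delta c\,[1+O(\eta^2)].\label{lead}
\end{equation}
The radius thus \emph{leads} the speed by the angle $\eta$. A residual $w_0$ in the layer shifts the top eigenvalue of Eq.~(\ref{heat}) by $-\frac12\int\rho_2w_0\,dX$, where $\rho_2=A^2/\int A^2dX$. It therefore enters Eq.~(\ref{lead}) through $\delta c\to\delta c+\int\rho_2w_0\,dX$. The total weight of the residual is
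\begin{equation}
\rho=\rho_1+\rho_2>0,\qquad \int\rho\,dX=3B_c/K.\label{rho}
\end{equation}

We can now write the equation of motion. We identify vectors with complex numbers and take the rotation to be counterclockwise, since the mirror image has the same $V_L$. Let $\hat{\bf r}=e^{i\varphi}$ be the outward normal of the path, and let $R+q(\varphi)$ be the projection of the tip position on $\hat{\bf r}$. The radius of curvature is exactly $R+q+q''$. The present turn lies outside the previous one by $Q=q(\varphi)-q(\varphi-2\pi)$, up to $O(Q^2/R)$. It therefore meets the residual
\[
w_0(X)=e^{-T/\tau}B_cW(X+Q),
\]
where $W=0$ for negative arguments. Older turns are weaker by further factors $e^{-T/\tau}$. A gradient in $\alpha$ exposes the tip to $\delta B=R\,\nabla B\cdot\hat{\bf r}$, apart from a slowly varying constant. Equations~(\ref{speed}), (\ref{lead}) and (\ref{rho}) then give
\begin{gather}
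q''+q={\bf \Lambda}\cdot\hat{\bf r}(\varphi+\eta)+\mu F(Q),\label{tip}\\
F(Q)=B_c\int_0^\infty\!\rho(X)\,W(X+Q)\,dX,\nonumber\\
{\bf \Lambda}=R\,\nabla R=-(B_c/K)\,\eta R^3\,\nabla\ln\alpha .\nonumber
\end{gather}
A constant on the right of Eq.~(\ref{tip}) only shifts $q$. For ${\bf\Lambda}=0$ and $Q=O(1)$ this is the meander equation of Ref.~\cite{HK97}.

Since $\eta$ is small, we must check that no other phase shift is comparable to it. We ignore logarithms in these estimates. Corrections to Eqs.~(\ref{heat}) and (\ref{bc}) have relative size $O(\eta)$. The static response is real, so they alter the phase only by $O(\eta^2)$. The variation of $c_0$ across the core refracts the front and changes the unit of length. Both effects contribute $O(R^2|\nabla\ln\alpha|)$ to $\delta R$, which is $O(\eta^2|{\bf\Lambda}|)$. The size, response time and interface width of the tip region are at most $O(1)$, and so give phases $O(1/R)$. Nonlinearity in $\delta R$ has relative size $d_0/R\lesssim\eta^2$. Finally, the memory term is changed by the fraction $O(\eta)$ through its own phase shift, and by $O(d/\tau)$ through variations in the return time. The latter is $O(\eta^2)$ whenever memory matters, because then $\tau\gtrsim R/\ln R$. Thus $\eta$ and $\chi$ are each obtained with a relative error that vanishes in the limit. The sign of $\chi-\eta$ is determined except very close to its zero.

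A steady drift by the vector ${\bf d}$ per period is a solution
\[
q=(\varphi/2\pi)\,{\bf d}\cdot\hat{\bf r}+q_p(\varphi)
\]
with $q_p$ of period $2\pi$. Then $Q={\bf d}\cdot\hat{\bf r}$, whatever $q_p$ may be, and the right side of Eq.~(\ref{tip}) is periodic. The first harmonic of $\mu F(Q)$ is $M(d)\,{\bf d}\cdot\hat{\bf r}/(\pi d)$, where $d=|{\bf d}|$ and
\begin{align}
M(d)&=\mu\int_0^{2\pi}F(d\cos\varphi)\cos\varphi\,d\varphi\label{M}\\
&=2\mu B_c\!\iint\!\rho(X)W'(Y)\Big[1-\frac{(X-Y)^2}{d^2}\Big]_+^{1/2}dX\,dY.\nonumber
\end{align}
The second form follows by writing $W$ as a superposition of steps, and $[\,\cdot\,]_+$ denotes the positive part. Because $\rho$ and $W'$ are positive, $M$ increases strictly from 0. By Eq.~(\ref{rho}) and $B_cW(\infty)=2$, it saturates at $M_\infty=12\mu B_c/K$.

The secular part of $q$ contributes $(-i{\bf d})\cdot\hat{\bf r}/\pi$ to $q''+q$. A periodic $q_p$ exists if and only if the first harmonics balance, that is,
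\begin{equation}
{\bf d}\,[1-iM(d)/d]=i\pi{\bf\Lambda}e^{-i\eta}.\label{balance}
\end{equation}
The modulus of this equation is the first of Eqs.~(\ref{law}), with $d_0=\pi|{\bf\Lambda}|$. It has exactly one root because $M$ is increasing. The argument shows that ${\bf d}$ makes the angle $\pi/2+\chi-\eta$ with ${\bf\Lambda}$. Since ${\bf\Lambda}$ points towards longer period, this establishes Eq.~(\ref{VLa}).

The mechanism is geometric. Enlarging the radius of curvature on one side of the core displaces the core a quarter turn from that side, so the gradient alone causes transverse drift. On the leading side of the drifting core, the tip then runs over tissue excited on the previous turn. This enlarges the radius there and causes a second displacement, a further quarter turn on. The two quarter turns point against $\nabla R$, for either sense of rotation. The lead $\eta$ makes the first turn fall short of a right angle, and so favours normal drift.

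Next we vary the strength of the gradient. As $\sin\chi=M(d)/d_0$, the drift is anomalous exactly when $M(d)>d_0\sin\eta$. Since $M<M_\infty$, it is normal for $d_0>M_\infty/\eta$. In this condition $B_c$ and $K$ cancel, leaving
\begin{equation}
|\nabla\ln\alpha|>G_*=\frac{12\,e^{-T/\tau}}{\pi\eta R}\simeq7.5\,R^{-2/3}e^{-T/\tau}.\label{reversal}
\end{equation}
Conversely, suppose that $\mu\gg\eta$. The ratio $M/(\mu d)$ is bounded below for bounded $d$, so normal drift requires $d\gg1$. In that range the $\rho_1$ part of Eq.~(\ref{M}) alone tends to $(1-K/3B_c)M_\infty>0.6M_\infty$. The drift is therefore anomalous for all gradients below $0.6\,G_*$. Hence $V_L$ rises from zero, passes through a maximum, and changes sign between $0.6\,G_*$ and $G_*$. This is the non-monotonic behaviour reported in Ref.~\cite{SSP}, and it arises because the refractory trace has a finite height. For the same reason $V_L\le(d/T)\tan\chi<M_\infty/T$, so the anomalous speed has a bound independent of the gradient.

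We now vary the excitability, with the gradient weak. For a sharp interface, $M/d$ diverges logarithmically as $d\to0$, because $\rho_1$ and $W'$ both behave as $X^{-1/2}$. Hakim and Karma~\cite{HK99} showed that the interface width cuts off this divergence, giving a positive slope $F'(0)\sim\ln(1/\xi)$. They also showed that rigid rotation gives way to meander when $m=\mu F'(0)$ reaches $3/8$. For the weakest gradients $M=\pi md$, and Eq.~(\ref{VLa}) becomes
\begin{equation}
V_L=\frac{|\nabla R|}{2}\,\frac{\pi m-\eta}{1+\pi^2m^2}.\label{weak}
\end{equation}
A rigidly rotating spiral thus drifts anomalously for $\eta/\pi<m<3/8$. Using Eq.~(\ref{eta}) and $\xi\sim1/\tau$, this reads
\begin{equation}
\tfrac53\ln R<T/\tau<2\ln R,\label{window}
\end{equation}
with corrections $O(\ln\ln R)$ at both ends. As $B$ is lowered from $B_c$, the radius decreases from infinity and must cross this window, at $R\sim\tau\ln\tau$. The drift is first normal and then anomalous, which is the order found in Ref.~\cite{SSP} on increasing $a$. The periods at the two edges of the window tend to the ratio $6:5$. Near the meander boundary the effect is large: the drift is tilted from the transverse direction by $\arctan(3\pi/8)\simeq50^\circ$.

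The drifting state is stable inside this window. Perturbations of it in Eq.~(\ref{tip}) obey
\[
\delta q''+\delta q=n(\varphi)\,[\delta q(\varphi)-\delta q(\varphi-2\pi)],
\]
where $n=\mu F'({\bf d}\cdot\hat{\bf r})$ is positive and integrable. Let $n_0$ and $n_1$ be the means of $n$ and $ne^{i\varphi}$. We show that all Floquet modes other than the two translations decay if
\begin{equation}
n_0+|n_1|<3/8.\label{stab}
\end{equation}
For constant $n$ this is the meander threshold. It holds in the interior of the window (\ref{window}), where $n=O(m)\ll1$.

A mode with $\delta q(\varphi-2\pi)=\zeta\,\delta q(\varphi)$ solves $\delta q''+\delta q=(1-\zeta)n\,\delta q$, and it decays if $|\zeta|>1$. Let ${\sf U}(\zeta)$ be the monodromy matrix of this equation. The modes are the zeros of the entire function $E(\zeta)=\det({\sf I}-\zeta{\sf U})$. Variation of constants gives ${\sf U}={\sf I}+(1-\zeta){\sf P}+O((1-\zeta)^2)$, where ${\sf P}$ is traceless and
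\[
\det{\sf P}=\int n\cos^2\!\varphi\int n\sin^2\!\varphi-\Big(\int n\sin\varphi\cos\varphi\Big)^2\ge0.
\]
Thus $E/(1-\zeta)^2$ is entire and equals $1+\det{\sf P}>0$ at $\zeta=1$. The double zero removed here belongs to the translations. Any mode with $|\zeta|=1$ satisfies
\[
\int(|\delta q|^2-|\delta q'|^2)\,d\varphi=(1-\zeta)\int n|\delta q|^2d\varphi ,
\]
so $\zeta$ is real. The only case left is $\zeta=-1$, which requires 1 to be an antiperiodic eigenvalue of $-\partial_\varphi^2+2n$. By the min-max principle, with trial functions $\cos\frac12(\varphi-\varphi_0)$, the two lowest such eigenvalues are at most $\frac14+2(n_0+|n_1|)<1$. The others are at least $9/4$. Hence $E/(1-\zeta)^2$ has no zero on the unit circle. This remains true as $n$ is scaled continuously to zero, when the function becomes identically 1. By the argument principle it has no zero in the unit disc, which proves the claim.

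It remains to treat a gradient in cellular coupling, ${\bf G}=\nabla\ln D$, which we take along $x$. The diffusion term is $D\nabla^2V+\nabla D\cdot\nabla V$. Following Dierckx~\cite{Dierckx}, we remove the variation of the first part by a change of coordinates. Let $z$ be the complex position relative to the core. The conformal map $\tilde z=z-|{\bf G}|z^2/4$ has $|d\tilde z/dz|^2=1-|{\bf G}|x+O(|{\bf G}z|^2)$, and so makes the coefficient of the Laplacian constant. The quadratic remainder is even in $z$ and has no first harmonic. The second part is removed by passing to a frame with velocity $-{\bf G}$, which is negligible compared with $d/T$. In this frame the medium, carrying $w$, flows with velocity ${\bf G}$.

Let $G_s$ and $G_X$ be the components of ${\bf G}$ along the tip velocity and along $\hat{\bf r}$. A point of the medium now takes the time $(W/c)(1+G_s-G_X\tan\theta_f)$ to cross from front to back. The source $W\delta B$ in the linearized equations is therefore replaced by $B_cW(G_s-G_X\tan\theta_f)$, and
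\[
\delta c=\frac{B_c}{K}(G_s-G_X\tan\chi_0),\quad
\tan\chi_0=\frac{\int\nu_bW\tan\theta_f\,dX}{\int\nu_bW\,dX}.
\]
All the factors in these integrals are positive, so $0<\chi_0<\pi/2$. Since $G_s=(-i{\bf G})\cdot\hat{\bf r}$, Eq.~(\ref{tip}) holds with
\[
i{\bf\Lambda}=\frac{B_c\,\eta R^2}{K\cos\chi_0}\,e^{-i\chi_0}\,{\bf G}.
\]
Equation~(\ref{balance}) now gives Eq.~(\ref{VLg}), with $d_0=\pi|{\bf\Lambda}|$ and with $\eta$ negligible beside $\chi_0$. For $\mu=0$ we recover the drift against an electric field found in Ref.~\cite{HK99}. With memory, we still have $|\chi-\chi_0|<\pi/2$. The drift towards stronger coupling therefore persists for all $\mu$ and all gradients in our range, and only its transverse component can change sign. This accounts for the contrast between the two kinds of gradient seen in Ref.~\cite{SSP}.

The derivation of Eq.~(\ref{VLa}) used $\alpha$ only through $\nabla B$. The same law therefore holds for a gradient in any kinetic parameter that changes $B$, in any model that reduces to Eq.~(\ref{fbp}). It involves the gradient only through $d_0$, so plots of the drift angle against $d_0$ for different parameters should coincide. The threshold and the reversal gradient are expressed through $R$, $T$ and $\tau$, which can be measured in a homogeneous medium. We have not tested these predictions by simulation. The anomalous example of Ref.~\cite{SSP} has $\Delta=0.28$, which is not small, so our comparison with it is qualitative. The return to normal drift seen there at high excitability lies outside the large-core limit and is not explained here.

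To conclude, anomalous drift is a general property of spiral waves in weakly excitable media just before the onset of meander, and both phenomena come from the refractory trace of the previous turn. In an excitability gradient this memory competes with the relaxation of the wave front, which prevails when the core is very large or the gradient is strong. In a coupling gradient the drift of a large-core spiral remains anomalous in both cases.

\end{document}
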